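\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\title{On 4-frames and 4-integrable lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every positive definite unimodular lattice of rank at most 24,
odd or even, contains a 4-frame, and so comes from a self-dual code over
$\Z/4\Z$. It follows that all integral lattices of rank at most 21 are
4-integrable. We also exhibit a lattice of rank 24 which is not 4-integrable.
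This improves both of the bounds found by Conway and Sloane in 1989.
\end{abstract}

\section{Introduction}

A positive definite integral lattice $L$ is \emph{$s$-integrable} if there are
linear forms $y_1,\dots,y_k\colon L\to\Z$ such that
\begin{equation}\nonumber
s\,(x,x)=y_1(x)^2+\dots+y_k(x)^2\qquad\text{for all }x\in L.
\end{equation}
Let $\phi(s)$ be the least rank of a lattice which is not $s$-integrable.
Ko and Mordell showed in 1937 that $\phi(1)=6$. Conway and Sloane
\cite[Theorem 1]{cs} proved that $\phi(2)=12$ and $\phi(3)=14$. In the next
case they obtained
\begin{equation}\nonumber
21\leq\phi(4)\leq 25 .
\end{equation}
No value of $\phi(s)$ with $s\geq4$ is known (see \cite{yy}), and to our
knowledge neither of these two bounds has been improved since.

The problem is closely tied to one on unimodular lattices. A \emph{4-frame} in
a lattice of rank $n$ is a set of $n$ mutually orthogonal vectors of norm 4. A
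unimodular lattice contains a 4-frame exactly when it is obtained by
Construction A from a self-dual code over $\Z/4\Z$. Our main theorem says that
up to rank 24 this always happens.

\begin{thm}\label{thm:frame}
Every positive definite unimodular lattice of rank at most $24$ contains a
$4$-frame.
\end{thm}

For the 24 even lattices of rank 24 this is a theorem of Bonnecaze, Gaborit,
Harada, Kitazume and Sol\'e \cite{bghks} (see also Harada and Kitazume
\cite{hk}). For odd lattices, frames were known in particular cases and in
small rank, where the codes have been classified \cite{hm}. Our proof covers
the 273 odd lattices of rank 24 together with the even ones. It needs no
computer, and it uses the classification of odd lattices only up to rank 16.

Theorem \ref{thm:frame} gives the following statement on sums of squares.

\begin{prop}\label{prop:squares}
Let $Q$ be a positive definite quadratic form with integral Gram matrix in
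$n\leq21$ variables. Then $4Q$ is a sum of $n+3$ squares of integral linear
forms. For no $n$ can the number $n+3$ be lowered.
\end{prop}

In the opposite direction we have an explicit example. Let $\Z^{28,1}$ be
$\Z^{29}$ with the form $x_1^2+\dots+x_{28}^2-x_{29}^2$, and let
$e_1,\dots,e_{29}$ be its standard basis. With exponents denoting repeated
coordinates, put
\begin{equation}\label{eq:example}
z=(1^{19},3^9\,|\,10),\qquad k_i=(0^{19},1^9\,|\,3)+e_{19+i}\quad(i=1,2,3).
\end{equation}
The vector $z$ is primitive, isotropic and orthogonal to the $k_i$. Let
$M_{27}=z^\perp/\Z z$, a positive definite unimodular lattice of rank 27, and
let $L_{24}$ be the orthogonal complement of $k_1,k_2,k_3$ in $M_{27}$.

\begin{thm}\label{thm:example}
The lattice $L_{24}$ has rank $24$ and determinant $7$, and it is not
$4$-integrable. In particular no integral lattice containing $M_{27}$ has a
$4$-frame.
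\end{thm}

\begin{cor}\label{cor:phi}
We have $22\leq\phi(4)\leq24$.
\end{cor}

We do not determine the exact value of $\phi(4)$. It would be 24 if Theorem
\ref{thm:frame} also held in ranks 25 and 26, and these two ranks remain open.

Section \ref{sec:lattices} contains the proofs of Theorem \ref{thm:frame} and
Proposition \ref{prop:squares}. There we embed a rescaled unimodular lattice in
a Niemeier lattice, and then change the Niemeier lattice until its root system
is $A_1^{24}$. Section \ref{sec:short} studies the short vectors of the dual of
$L_{24}$, and Section \ref{sec:A18} deduces Theorem \ref{thm:example}.

\section{Lattice theory}\label{sec:lattices}

From now on lattices are positive definite and, with the exception of dual
lattices, integral. Our general reference is \cite{splag}. We write
$x^2=(x,x)$ for the norm of $x$, and call $x$ a \emph{root} if $x^2=2$. The
dual of $L$ is $L^\vee$, and $L(s)=\sqrt{s}\,L$. Thus $L$ is $s$-integrable if
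and only if $L(s)$ embeds in some $\Z^k$.

We need two embedding results. The first is in \cite{cs}, and a detailed proof
is given in \cite[Theorem 1.4]{yy}.

\begin{lem}\label{lem:three}
Every lattice of rank $n$ is contained in a unimodular lattice of rank $n+3$.
\end{lem}

\begin{lem}\label{lem:start}
If $M$ is unimodular of rank $24$, then $M(2)$ is contained in an even
unimodular lattice of rank $24$.
\end{lem}

\begin{proof}
By the Hasse--Minkowski theorem, unimodular lattices of the same rank span
isometric rational quadratic spaces. Since $\Z^2(2)$ embeds in $\Z^2$, we get
\[
M(2)\otimes\Q\cong\Z^{24}(2)\otimes\Q\cong\Z^{24}\otimes\Q\cong E_8^3\otimes\Q .
\]
The maximal even lattices in a rational quadratic space form a single genus
\cite[91:2]{om}. Hence a maximal even overlattice of $M(2)$ is in the genus of
$E_8^3$.
\end{proof}

We also recall some facts on a nondegenerate quadratic space $(V,q)$ of
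dimension $2d$ over $\F_2$. Its bilinear form is $(x,y)=q(x+y)+q(x)+q(y)$. One
has $\sum_{x\in V}(-1)^{q(x)}=\pm2^d$, and $V$ is of \emph{plus} or
\emph{minus type} according to the sign. The sign is multiplicative in
orthogonal sums. A subspace $W$ is \emph{totally singular} if $q$ vanishes on
it. In that case $W\subset W^\perp$, and $W^\perp/W$ is nondegenerate of the
same type as $V$. If $V$ is of plus type, all its maximal totally singular
subspaces have dimension $d$. A plane of plus type has exactly one vector with
$q=1$.

\subsection{Niemeier lattices and their neighbours}

A \emph{Niemeier lattice} is an even unimodular lattice $N$ of rank 24. It has
$24\,h(N)$ roots, where the integer $h(N)$ is its Coxeter number
\cite[Chapters 16 and 18]{splag}. The Niemeier lattices with $h(N)\leq5$ are
listed in Table \ref{tab:niemeier}. The first one is the Leech lattice.

\begin{table}[ht]
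\centering
\caption{Niemeier lattices of small Coxeter number}\label{tab:niemeier}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Coxeter number & $0$ & $2$ & $3$ & $4$ & $5$\\ \hline
Root system & $\emptyset$ & $A_1^{24}$ & $A_2^{12}$ & $A_3^8$ & $A_4^6$\\ \hline
\end{tabular}
\end{table}

The space $N/2N$, with $q(x)=x^2/2\bmod 2$, is nondegenerate of plus type. For
$w\in N/2N$ put
\[
N_w=\{x\in N:\ (x,w)\equiv0\bmod2\},
\]
and let $r(w)$ be the number of roots of $N_w$.

Suppose that $w\neq0$ and $q(w)=0$. Then $w$ has a representative $v\in N$ with
$v^2\equiv0\bmod8$. The lattice $N_w$ has three unimodular overlattices
\cite{kn}: the lattice $N$, the Niemeier lattice
\[
N^w=N_w\cup\left(\tfrac v2+N_w\right),
\]
and the odd lattice $U^w=N_w\cup\left(\tfrac v2+(N\setminus N_w)\right)$. Let
$u(w)$ be the number of vectors of norm 1 in $U^w$. If $u(w)>0$, then $w$ is
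the class of a vector of norm 4 of $N$.

The next formula is known from Borcherds' work on odd lattices of rank 24
\cite[Section 4.5]{bor}. We include a short proof.

\begin{lem}\label{lem:coxeter}
If $w\neq0$ and $q(w)=0$, then
\[
h(N)+h(N^w)=2+\frac{r(w)}8-u(w).
\]
\end{lem}

\begin{proof}
The even sublattice of $U=U^w$ is $N_w$, so the shadow of $U$ is the disjoint
union $S=(N\setminus N_w)\cup(N^w\setminus N_w)$. By \cite{note} there are
numbers $a_0,\dots,a_3$ such that
\begin{align*}
\sum_{x\in U}X^{x^2}&=\sum_{j=0}^3a_j\,\theta_3(X)^{24-8j}\Delta_8(X)^j,\\
\sum_{x\in S}X^{x^2}&=\sum_{j=0}^3\frac{(-1)^j}{16^j}\,a_j\,
\theta_4(X^2)^{8j}\theta_2(X)^{24-8j},
\end{align*}
where $\theta_2=2X^{1/4}+\cdots$, $\theta_3=1+2X+2X^4+\cdots$,
$\theta_4=1-2X+\cdots$ and $\Delta_8=X-8X^2+\cdots$.

The first equation gives $a_0=1$, $u(w)=48+a_1$ and $r(w)=1104+24a_1+a_2$.
Hence $a_2=r(w)+48-24u(w)$. Since $0\notin S$, the second equation gives
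$a_3=0$, and then it shows that $S$ has $a_2$ vectors of norm 2. Counting the
roots of $N$ and of $N^w$ we find $24h(N)+24h(N^w)=2r(w)+a_2$.
\end{proof}

\subsection{Totally singular subspaces}

The following lemma will provide classes $w$ for which $r(w)$ is small. Its
proof is a Fourier transform argument of the kind used for shadows of codes
\cite{rains}. When all the $V_i$ are planes, the statement is related to the
nonexistence of ``anti-states'' for an even number of qubits \cite{klobus}.

\begin{lem}\label{lem:full}
Let $V=V_1\oplus\dots\oplus V_m$ be an orthogonal sum of an even number of
nondegenerate quadratic spaces of minus type over $\F_2$. Let $W\subset V$ be
totally singular with $\dim W\geq\frac12\dim V-1$. Then $W$ contains a vector
$(w_1,\dots,w_m)$ with $q(w_i)=1$ for all $i$.
\end{lem}

\begin{proof}
Let $\dim V_i=2d_i$, and let $\delta$ be the characteristic function of
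$\{0\}$. Define $g_i(y)=\delta(y)+2^{-d_i}$ on $V_i$. For $x\in V_i$ we have
\begin{align}
\sum_{y\in V_i}(-1)^{(x,y)}g_i(y)&=1+2^{d_i}\delta(x),\label{eq:f1}\\
\sum_{y\in V_i}(-1)^{(x,y)+q(y)}g_i(y)&=1-(-1)^{q(x)}.\label{eq:f2}
\end{align}
In \eqref{eq:f2} we used that $(x,y)+q(y)=q(x+y)+q(x)$ and that $V_i$ is of
minus type.

Put $g(y_1,\dots,y_m)=\prod_i g_i(y_i)$, a strictly positive function on $V$.
For $C\subset V$ write $g(C)=\sum_{y\in C}g(y)$. Let $n$ be the number of
vectors of $W$ with the required property. Multiplying the equations
\eqref{eq:f2} and summing over $W$ gives
\begin{equation}\label{eq:count}
2^m n=|W|\sum_{y\in W^\perp}(-1)^{q(y)}g(y).
\end{equation}
If $W^\perp=W$, the right hand side is positive.

Otherwise $W^\perp/W$ is a plane, of plus type because $m$ is even. So
$W^\perp$ is the union of four cosets $W,C_1,C_2,C_3$, where $q=0$ on the first
three and $q=1$ on $C_3=c+W$. By \eqref{eq:f1} the Fourier transform
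$\widehat g(x)=\sum_y(-1)^{(x,y)}g(y)$ is positive. Poisson summation then
gives
\[
g(C_3)=\frac1{|W^\perp|}\sum_{x\in W^\perp}(-1)^{(x,c)}\,\widehat g(x)
\leq\frac1{|W^\perp|}\sum_{x\in W^\perp}\widehat g(x)=g(W).
\]
Hence the sum in \eqref{eq:count} is at least $g(C_1)+g(C_2)>0$.
\end{proof}

\begin{lem}\label{lem:small}
Let $N$ be a Niemeier lattice with $h(N)\in\{3,4,5\}$, and let $W\subset N/2N$
be totally singular of dimension at least $11$. Then $h(N^w)<h(N)$ for some
nonzero $w\in W$.
\end{lem}

\begin{proof}
Write $h=h(N)$ and $V=N/2N$. The root lattice of $N$ is $A_{h-1}^m$, where
$m=24/(h-1)$ and $A_{h-1}=\{x\in\Z^h:\sum x_p=0\}$.

Suppose first that $h=3$ or $h=5$, so that $m=12$ or $m=6$. The root lattice
has odd index in $N$, so $V$ is the orthogonal sum of $m$ copies of
$A_{h-1}/2A_{h-1}$. This is the space of vectors of even weight in $\F_2^h$,
and $q$ is half the weight. Thus $q=1$ exactly on the vectors of weight 2.
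These are 3 vectors out of 4 if $h=3$, and 10 out of 16 if $h=5$, so the space
is of minus type.

By Lemma \ref{lem:full} there is $w\in W$ all of whose components have weight
2. Each copy of $A_{h-1}$ then has $2+(h-2)(h-3)$ roots in $N_w$. If $h=3$ we
get $r(w)=24$, and Lemma \ref{lem:coxeter} gives $h(N^w)\leq2$. If $h=5$ we get
$r(w)=48$ and $h(N^w)\leq3$.

Now let $h=4$. Choose a sublattice $A_2$ in each of the eight copies of $A_3$.
Since $A_2^8$ has odd determinant, its image $V'\subset V$ is nondegenerate and
is the orthogonal sum of eight planes of minus type. So $V'$ is of plus type,
and so is its orthogonal complement $V''$, which has dimension 8.

Let $t_i$ be the vector $(1,-1,1,-1)$ in the $i$-th copy of $A_3$. It has norm
4 and even product with every vector of $A_3^8$. Hence the classes of the $t_i$
span a totally singular subspace of $V''$. Enlarge it to a totally singular
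subspace $T\subset V''$ of dimension 4. In $V$ we have $T^\perp=V'\oplus T$.

Let $W'$ be the projection of $W\cap T^\perp$ to $V'$. It is totally singular,
and
\begin{align*}
\dim W'&=\dim(W\cap T^\perp)-\dim(W\cap T)\\
&=\dim W-4+\dim(W^\perp\cap T)-\dim(W\cap T)\ \geq\ 7 .
\end{align*}
Applying Lemma \ref{lem:full} to $W'\subset V'$, we find $w\in W\cap T^\perp$
with a nonzero component in each of the eight planes.

On the $i$-th copy of $A_3$, the map $x\mapsto(x,w)\bmod2$ has the form
$\sum_{p\in I}x_p$ for some $I\subset\{1,2,3,4\}$. It vanishes on $t_i$, so
$|I|$ is even, and it is nonzero, so $|I|=2$. Therefore each copy of $A_3$ has
4 roots in $N_w$. Thus $r(w)=32$, and Lemma \ref{lem:coxeter} gives
$h(N^w)\leq2$.
\end{proof}

\subsection{Frames in unimodular lattices}

Dong, Li, Mason and Norton \cite{dlmn} showed that $N(2)$ embeds in the Leech
lattice for every Niemeier lattice $N$. We need an analogous statement which
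has a different target and allows odd lattices.

\begin{prop}\label{prop:embed}
Let $M$ be a unimodular lattice of rank $24$ with at most $14$ vectors of norm
$1$. Then $M(2)$ is contained in a Niemeier lattice with root system
$A_1^{24}$.
\end{prop}

\begin{proof}
Let $P=M(2)$. By Lemma \ref{lem:start} there are Niemeier lattices containing
$P$. Choose one, $N$, for which $h=h(N)$ is minimal.

Since $N\subset P^\vee=\frac12P$, we have $2N\subset P$. The index of $P$ in
$N$ is $2^{12}$, so $\overline P=P/2N$ has dimension 12. All inner products in
$P$ are even, hence $q$ is linear on $\overline P$. Its kernel
$W\subset\overline P$ is totally singular of dimension 11 or 12. For every
nonzero $w\in W$ we have
\begin{equation}\label{eq:keep}
P\subset N_w\subset N^w,\qquad\text{and therefore}\qquad h(N^w)\geq h .
\end{equation}
By Lemma \ref{lem:small} it follows that $h\notin\{3,4,5\}$.

We claim that at most 14 roots of $N$ have their class in $W^\perp$. The class
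of a root has $q=1$. If $\dim W=12$, then $W^\perp=W$ and there is no such
root. If $\dim W=11$, then $W^\perp/W$ is a plane of plus type, and its unique
vector with $q=1$ is the coset $\overline P\setminus W$. So the roots in
question lie in $P$, and correspond to vectors of norm 1 in $M$. This proves
the claim.

Suppose that $h\geq6$. A root whose class is not in $W^\perp$ belongs to $N_w$
for exactly half of the $w\in W$. By the claim, the average of $r(w)$ over $W$
is at most $12h+7$. As $r(0)=24h>12h+7$, some nonzero $w\in W$ has
$r(w)\leq12h+7$. Lemma \ref{lem:coxeter} gives
\[
h(N^w)\leq2-h+\frac{12h+7}8=\frac h2+\frac{23}8<h,
\]
which contradicts \eqref{eq:keep}.

By Table \ref{tab:niemeier} we are left with $h=2$, in which case we are done,
and with $h=0$. In the latter case $h(N^w)=2-u(w)$ for every nonzero $w\in W$,
so it is enough to find such a $w$ with $u(w)=0$. If there were none, at least
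$2^{11}-1$ classes of $W$ would contain a vector of norm 4. These vectors lie
in $P$, so $M$ would have at least 2047 roots. This is impossible, because a
simply laced root system of rank at most 24 has at most $24\cdot46=1104$ roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frame}]
A union of frames of orthogonal summands is a frame of their sum. So we may
assume that our lattice $M'$, of rank $n$, is indecomposable. The case $M'=\Z$
is clear.

If $2\leq n\leq16$, then by Kneser's classification \cite{kn} the lattice $M'$
is one of
\[
E_8,\quad D_{12}^+,\quad (E_7^2)^+,\quad A_{15}^+,\quad (D_8^2)^+,\quad D_{16}^+ .
\]
Except for $A_{15}^+$, these have even rank and contain $n$ orthogonal roots
$\rho_1,\dots,\rho_n$. The vectors $\rho_{2i-1}\pm\rho_{2i}$ form a 4-frame.
The lattice $A_{15}^+$ contains all vectors $(\pm\frac12,\dots,\pm\frac12)$ of
$\R^{16}$ with coordinate sum zero. Here a 4-frame is given by the 15
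nonconstant rows of a normalized Hadamard matrix of order 16, divided by 2.

If $17\leq n\leq24$, let $M=M'\oplus\Z^{24-n}$. Since $M'$ is indecomposable,
$M$ has exactly $2(24-n)\leq14$ vectors of norm 1. By Proposition
\ref{prop:embed}, $\sqrt2\,M$ is contained in a Niemeier lattice $N$ whose
roots are $\pm\rho_1,\dots,\pm\rho_{24}$, with the $\rho_i$ mutually
orthogonal. Taking duals we get $\sqrt2\,N\subset M$. So the vectors
$\sqrt2\,\rho_i$ form a 4-frame of $M$.

If $e\in\Z^{24-n}$ has norm 1, then $\sqrt2\,e$ is a root of $N$, so one of
$\pm2e$ belongs to this frame. The other $n$ vectors of the frame are
orthogonal to $\Z^{24-n}$, and they form a 4-frame of $M'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:squares}]
By Lemma \ref{lem:three} the lattice of $Q$ is contained in a unimodular
lattice of rank $n+3\leq24$. The latter has a 4-frame $f_1,\dots,f_{n+3}$ by
Theorem \ref{thm:frame}, and $4Q(x)=\sum_i(x,f_i)^2$.

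Now take $Q=x_1^2+\dots+x_{n-1}^2+7x_n^2$. If $4Q$ were a sum of $n+2$ squares
of linear forms, Witt cancellation would make 7 a sum of three rational
squares, which it is not.
\end{proof}

\section{The lattice $L_{24}$}\label{sec:short}

Let $A_{18}$ be spanned by the vectors $e_p-e_{p'}$ with $1\leq p,p'\leq19$,
and put $\bar e_p=e_p-\frac1{19}(e_1+\dots+e_{19})$.

\begin{defn}
Let $L$ be a lattice containing $A_{18}$, and let $y\in L^\vee$. The orthogonal
projection of $y$ to $A_{18}\otimes\R$ lies in $A_{18}^\vee$, so it equals
$\sum_p a_p\bar e_p$ for some $a\in\Z^{19}$. The vector $a$ is unique up to
adding a multiple of $(1,\dots,1)$. The \emph{class} of $y$ is
$\sum_p a_p\in\Z/19\Z$.
\end{defn}

Both $M_{27}$ and $L_{24}$ contain $A_{18}$, because $e_p-e_{p'}$ is orthogonal
to the vectors in \eqref{eq:example}.

\begin{lem}\label{lem:M27}
Every vector of $M_{27}$ of norm at most $4$ has class $0$, $\pm1$, $\pm2$ or
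$\pm3$.
\end{lem}

\begin{proof}
Represent a vector of $M_{27}$ by $x=(a,b\,|\,d)$ with $a\in\Z^{19}$ and
$b\in\Z^9$. Let $j$ and $l$ be the coordinate sums of $a$ and of $b$. Then
$j+3l=10d$, the class of $x$ is $j$, and
\[
x^2=\left(a^2-\frac{j^2}{19}\right)+\left(b^2-\frac{l^2}9\right)
+\frac{(27j-19l)^2}{17100}.
\]
The three terms are nonnegative. Recall that a vector of $A_{m-1}^\vee$ in the
class $c\in\{0,\dots,m-1\}$ modulo $A_{m-1}$ has norm at least $c(m-c)/m$.

Suppose that $j\not\equiv0,\pm1,\pm2,\pm3\bmod19$. Then the first term is at
least $60/19$. If $9\nmid l$, the second term is at least $8/9$, and
\[
x^2\geq\frac{60}{19}+\frac89=\frac{692}{171}>4 .
\]
If $l=9l'$, put $\sigma=3d-10l'$. The third term is then $9\sigma^2/19$, and
$j+3\sigma=19(d-3l')$. Our assumption on $j$ forces $|\sigma|\geq2$, so
$x^2\geq96/19>4$.
\end{proof}

The vectors $k_1,k_2,k_3$ span a sublattice $K\subset M_{27}$ with Gram matrix
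\begin{equation}\nonumber
\begin{pmatrix}3&2&2\\2&3&2\\2&2&3\end{pmatrix}.
\end{equation}
Conway and Sloane \cite[Theorem 14]{cs} used the same ternary lattice, inside
$A_{15}^+$, to obtain lattices of rank 12 which are not 2-integrable. Its
determinant 7 is squarefree, so $K$ is primitive in $M_{27}$. Hence
$L_{24}=K^\perp$ has rank 24 and determinant 7.

\begin{prop}\label{prop:L24}
Every vector of $L_{24}^\vee$ of norm at most $4$ has class $0$, $\pm1$, $\pm2$
or $\pm3$.
\end{prop}

\begin{proof}
The dual basis of $k_1,k_2,k_3$ satisfies $(k_i^*,k_j^*)=\delta_{ij}-\frac27$.
So the vectors
\[
\pm k_1^*,\qquad\pm(k_1^*+k_2^*),\qquad\pm(k_1^*+k_2^*+k_3^*)
\]
have norms $\frac57$, $\frac67$ and $\frac37$. These norms are nonzero and
distinct modulo $\Z$, and $K^\vee/K$ has order 7. Therefore the six vectors
represent the six nonzero cosets of $K$ in $K^\vee$. In particular every coset
contains a vector of norm less than 1.

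Let $y\in L_{24}^\vee$ with $y^2\leq4$. Since $M_{27}$ is unimodular and
$L_{24}$ is primitive in it, there is $\kappa\in K^\vee$ such that
$x=y+\kappa\in M_{27}$. Adding an element of $K$, we may assume $\kappa^2<1$.
Then the integer $x^2$ is less than 5. The vectors $x$ and $y$ have the same
class, because $K$ is orthogonal to $A_{18}$. Now apply Lemma \ref{lem:M27}.
\end{proof}

\section{Embeddings of $A_{18}(4)$ in $\Z^k$}\label{sec:A18}

An embedding of $A_{18}(4)$ in $\Z^k$ gives 19 equidistant points of $\Z^k$.
Large equidistant sets tend to be sunflowers, as in the theorem of Deza and
Frankl \cite{df}. We prove directly the version that we need.

\begin{prop}\label{prop:obstruction}
Let $L$ be a lattice containing $A_{18}$. Suppose that every vector of $L^\vee$
of norm at most $4$ has class $0$, $\pm1$, $\pm2$ or $\pm3$. Then $L$ is not
$4$-integrable.
\end{prop}

\begin{proof}
Suppose that there are $y_1,\dots,y_k\in L^\vee$ such that
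$4x^2=\sum_\nu(x,y_\nu)^2$ for all $x\in L$, hence for all $x\in L\otimes\R$.
Define $\iota\colon L\otimes\R\to\R^k$ by $\iota(x)=((x,y_\nu))_\nu$.

Taking $x=y_\nu$ shows that $y_\nu^2\leq4$. After changing the signs of some
$y_\nu$, we may therefore write the projection of $y_\nu$ to $A_{18}\otimes\R$
as $\sum_p a_{\nu p}\bar e_p$, where the $a_{\nu p}$ are integers and
\[
j_\nu=\sum_{p=1}^{19}a_{\nu p}\in\{0,1,2,3\}.
\]
Put $v_p=(a_{\nu p})_\nu\in\Z^k$ and $J=\sum_pv_p=(j_\nu)_\nu$. For $p\neq p'$
the vector $v_p-v_{p'}=\iota(e_p-e_{p'})$ has norm 8. Defining
$c_p\in\frac12\Z$ by $v_p^2=4+2c_p$, we get
\[
(v_p,v_{p'})=c_p+c_{p'}\qquad(p\neq p').
\]
In particular the $c_p$ all lie in $\Z$ or all lie in $\frac12+\Z$. With
$C=\sum_pc_p$ we have
\begin{equation}\label{eq:J}
(J,v_p)=4+19c_p+C,\qquad J^2=76+38C .
\end{equation}

We first show that all the $c_p$ vanish. The coordinates of $J$ lie between 0
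and 3, and those of $v_p$ are integers. So $|(J,v_p)|\leq3v_p^2=12+6c_p$, that
is,
\begin{equation}\label{eq:c}
13c_p+C\leq8,\qquad25c_p+C\geq-16 .
\end{equation}
Summing the first inequality over $p$ gives $C\leq19/4$, and $J^2\geq0$ gives
$C\geq-2$. Substituting these bounds in \eqref{eq:c}, we find $-1<c_p<1$.

So if the $c_p$ do not all vanish, they all equal $\pm\frac12$. Let $m$ of them
be negative. The sum of the corresponding $v_p$ has norm $3m-m(m-1)$, hence
$m\leq4$. But then $C=\frac{19}2-m\geq\frac{11}2$, which contradicts
$C\leq19/4$.

Thus $c_p=0$ for all $p$, and \eqref{eq:J} becomes $(J,v_p)=4$ and $J^2=76$.
Let $\pi\colon\R^k\to L\otimes\R$ be the adjoint of $\iota$, given by
$\pi(n)=\sum_\nu n_\nu y_\nu$. Then $\pi(\Z^k)\subset L^\vee$. As $\iota/2$ is
an isometric embedding, $\pi\iota$ is multiplication by 4, and
$\pi(n)^2\leq4n^2$ for all $n\in\R^k$.

Put $t=\pi(J)/19$. It is orthogonal to $A_{18}$, because $(J,v_p-v_{p'})=0$,
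and
\[
t^2\leq\frac{4\cdot76}{19^2}=\frac{16}{19}.
\]
Averaging the equations $\pi(v_1)-\pi(v_p)=4(e_1-e_p)$ over $p$ gives
$\pi(v_1)=4\bar e_1+t$. Therefore
\[
y=\pi(v_1)+(e_2+e_3+e_4-3e_1)=\bar e_1+\bar e_2+\bar e_3+\bar e_4+t
\]
belongs to $L^\vee$. It has class 4 and norm $\frac{60}{19}+t^2\leq4$, contrary
to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The rank and the determinant of $L_{24}$ were found in Section
\ref{sec:short}. By Propositions \ref{prop:L24} and \ref{prop:obstruction},
$L_{24}$ is not 4-integrable. An integral lattice with a 4-frame is
4-integrable, and so are its sublattices. Hence such a lattice cannot contain
$M_{27}$.
\end{proof}

Corollary \ref{cor:phi} follows from Proposition \ref{prop:squares} and Theorem
\ref{thm:example}.

\begin{oss}
By Theorems \ref{thm:frame} and \ref{thm:example}, the least rank of a
unimodular lattice which does not come from a self-dual code over $\Z/4\Z$ is
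25, 26 or 27. The lattices $M_{27}\oplus\Z^m$ are examples in every rank from
27 on.
\end{oss}

\end{document}
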